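\documentclass[reqno]{amsart}
\usepackage{amssymb,xcolor,ytableau}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\G}{\mathfrak{G}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\bbb}{\mathsf{b}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\pl}{\mathord{+}}
\newcommand{\mi}{\mathord{-}}
\newcommand{\both}{\mathord{\pm}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\SV}{SV}
\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Set-valued tableau crystals]{A short proof of the crystal decomposition for set-valued tableaux}
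\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monical, Pechenik, and Scrimshaw defined crystal operators on semistandard set-valued tableaux and proved that the result is a direct sum of highest weight crystals of type $A$. We give a short proof, valid for all skew shapes. One Bender--Knuth normal form shows that the two cases in the definition of the operators are the same move, that this move is well defined, and that it is the usual crystal operator on the Bandlow--Morse reading word. We also read off Lenart's Schur expansion of symmetric Grothendieck polynomials from the lowest weight elements, without any insertion algorithm.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

In the K-theory of a Grassmannian, the symmetric Grothendieck polynomials $\G_\lambda$ play the part that the Schur polynomials $s_\lambda$ play in cohomology. A.~Buch~\cite{Buch02} expressed $\G_\lambda$ as a sum over the set $\SV^n(\lambda)$ of semistandard set-valued tableaux, and C.~Lenart~\cite{Lenart00} expanded it in Schur polynomials. Since $s_\mu$ is the character of M.~Kashiwara's crystal $B(\mu)$~\cite{K91}, one may ask for a crystal behind this expansion. C.~Monical--O.~Pechenik--T.~Scrimshaw found one. They defined operators $e_i, f_i$ on $\SV^n(\lambda)$, and their main theorem~\cite[Thm.~3.9]{MPS21} says that $\SV^n(\lambda)$ is then a direct sum of crystals $B(\mu)$, one for each Yamanouchi set-valued tableau.

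The difficulty in this theorem is that the operators have an exceptional case, which moves a letter from one box to another. Because of it, reading the boxes one after another does not give a crystal morphism. The proof in~\cite{MPS21} has four parts. A case analysis shows that the operators are well defined. An isomorphism, with an explicit inverse, identifies the one-row crystals with hook-shaped components of certain tensor products. The signature rules for columns and for rows are shown to agree. Finally, $\SV^n(\lambda)$ is embedded in the tensor product of its rows. J.~Morse--J.~Pan--W.~Poh--A.~Schilling~\cite[Thm.~11]{MPPS20} treat skew shapes by the same route. The construction has since been extended to other kinds of tableaux~\cite{GKL25,HS20} and carried over to the $5$-vertex model~\cite{JNS26}.

Our purpose is to replace these four parts by one computation. For fixed $i$, the letters $i$ and $i+1$ of a tableau have a normal form, in which row $r$ carries a pair of adjustable integers $(p_r,q_r)$. In both the ordinary and the exceptional case, $f_i$ replaces one such pair by $(p_r-1,q_r+1)$, and $e_i$ does the opposite. The usual operators on a suitable reading word change the same pair in the same way, and the theorem follows. We need no classification of one-row crystals, no hook crystals or tensor products of rows, and no insertion. The only result we quote is the classical decomposition of the crystal of words.

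The ingredients are not new. The division of boxes into free and tied ones goes back to E.~Bender--D.~Knuth~\cite{BK72}, and T.~Ikeda--T.~Shimazaki~\cite{IS14} adapted it to set-valued tableaux in order to define involutions. The reading word is due to J.~Bandlow--J.~Morse~\cite[Def.~3.1]{BM12}, and it also appears in S.~Kundu's paper on Demazure crystals of flagged set-valued tableaux~\cite{Kundu24}. On a single row it is the word of the hook tableau in~\cite[Rem.~3.7]{MPS21}, so its compatibility with the operators is implicit there. What we contribute is the direct argument that combines the normal form with the word. We also give a direct proof of the second decomposition theorem~\cite[Thm.~3.12]{MPS21}, which recovers Lenart's formula and was proved there with Buch's uncrowding algorithm.

Section~\ref{sec:background} fixes notation for words and tableaux. Section~\ref{sec:crystal} proves the decomposition theorem. Section~\ref{sec:lenart} applies it to Lenart's formula.

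\section{Background}
\label{sec:background}

Throughout, $n$ is fixed, letters lie in $[n] = \{1,\dotsc,n\}$, and $1 \leq i < n$. The \defn{weight} of a word or tableau is the vector $\wt = (a_1,\dotsc,a_n)$, where $a_j$ counts the occurrences of $j$.

\subsection{Crystal structure on words}

Given a string of signs, we repeatedly cancel adjacent pairs $\mi\pl$. This is the matching of parentheses, so the \defn{surviving} signs do not depend on the order of the cancellations.

The \defn{$i$-subword} of a word consists of its letters $i$ and $i+1$, written as $\pl$ and $\mi$ respectively. The operator $f_i$ changes the last surviving $\pl$ of the $i$-subword to $\mi$, and $e_i$ changes the first surviving $\mi$ to $\pl$. If the required sign does not exist, the result is $0$. The words of length $m$ then form the $U_q(\fsl_n)$-crystal $B(\Lambda_1)^{\otimes m}$, in the conventions of~\cite{BS17}.

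An element of a crystal is \defn{highest weight} if every $e_i$ kills it, and \defn{lowest weight} if every $f_i$ does. Highest weight words are called \defn{Yamanouchi}. For a partition $\mu$ with at most $n$ parts, $B(\mu)$ is the crystal of the irreducible representation of highest weight $\mu$. Its character is $s_\mu(x_1,\dotsc,x_n)$, and it has a unique lowest weight element, of weight $(\mu_n,\dotsc,\mu_1)$.

\begin{thm}[{\cite{K91,KN94}; see also~\cite[Ch.~3 and~8]{BS17}}]
\label{thm:words}
Each connected component of the crystal of words of length $m$ contains exactly one Yamanouchi word. The weight $\mu$ of this word is a partition, and the component is isomorphic to $B(\mu)$.
\end{thm}

\subsection{Set-valued tableaux and Grothendieck polynomials}

Let $\theta$ be a skew shape in English notation, with rows $1,\dotsc,\ell$ numbered from the top. Write $(r,c)$ for the box in row $r$ and column $c$. A \defn{semistandard set-valued tableau} $T$ assigns a nonempty set $T(r,c) \subseteq [n]$ to each box. Every letter must be at most every letter in a box to its right in the same row, and less than every letter in a box below it in the same column. These tableaux form the set $\SV^n(\theta)$, and the \defn{symmetric Grothendieck polynomial} is
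\[
\G_\theta = \sum_{T \in \SV^n(\theta)} \beta^{|\wt(T)| - |\theta|} \xx^{\wt(T)}.
\]
We call $T$ \defn{Yamanouchi} if we obtain a Yamanouchi word by reading its columns from left to right, each in decreasing order.

\section{Crystal structure via the reading word}
\label{sec:crystal}

We begin with the operators of~\cite[Def.~3.1]{MPS21}, about which we assume nothing.

\begin{dfn}
\label{def:operators}
Let $T \in \SV^n(\theta)$. A column that contains exactly one of $i$ and $i+1$ receives the sign $\pl$ or $\mi$ of that letter. These signs, from left to right, form the \defn{$i$-signature} of $T$.

If no $\pl$ survives, then $f_i T = 0$. Otherwise, let $\bbb$ be the box whose $i$ gives the last surviving $\pl$. If the right neighbor of $\bbb$ contains $i$, then $f_i$ deletes that $i$ and adds $i+1$ to $\bbb$. If not, $f_i$ changes the $i$ in $\bbb$ to $i+1$.

If no $\mi$ survives, then $e_i T = 0$. Otherwise, let $\bbb$ be the box whose $i+1$ gives the first surviving $\mi$. If the left neighbor of $\bbb$ contains $i+1$, then $e_i$ deletes that $i+1$ and adds $i$ to $\bbb$. If not, $e_i$ changes the $i+1$ in $\bbb$ to $i$.
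\end{dfn}

Fix $i$. Call a box \defn{active} if it contains $i$ or $i+1$, and mark it $\pl$, $\mi$, or $\both$ according as it contains only the first of these letters, only the second, or both. A column has at most two active boxes. If it has two, they are a $\pl$ directly above a $\mi$, and we call them \defn{tied}. The other active boxes are \defn{free}. Let $v_r$ be the number of tied pairs in rows $r$ and $r+1$, with $v_0 = v_\ell = 0$.

\begin{lemma}
\label{lem:normal_form}
The active boxes of row $r$ are consecutive, and their marks are
\begin{equation}
\label{eq:row}
\underbrace{\pl^{v_r}}_{\text{tied}}\quad
\underbrace{\pl^{p_r}\, \both^{d_r}\, \mi^{q_r}}_{\text{free}}\quad
\underbrace{\mi^{v_{r-1}}}_{\text{tied}}
\end{equation}
for some $p_r, q_r \geq 0$ and $d_r \in \{0,1\}$. The $i$-signature of $T$ is
\begin{equation}
\label{eq:signature}
(\pl^{p_\ell} \mi^{q_\ell}) \dotsm (\pl^{p_2} \mi^{q_2}) (\pl^{p_1} \mi^{q_1}).
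\end{equation}
\end{lemma}

\begin{proof}
Suppose $(r,c)$ and $(s,c')$ are active, with $r < s$ and $c \leq c'$. We claim that both are tied. This is clear if $c = c'$. If $c < c'$, then the other two corners of the rectangle lie in $\theta$, and semistandardness forces $T(r,c') = \{i\}$ and $T(s,c) = \{i+1\}$. This proves the claim.

Since rows weakly increase, the active boxes of a row are consecutive, and their marks are some $\pl$'s, at most one $\both$, and some $\mi$'s. An active box to the left of a tied $\pl$ is tied, by the claim applied to it and the box below that $\pl$. Likewise, an active box to the right of a tied $\mi$ is tied. This gives~\eqref{eq:row}. The claim also shows that the free boxes of a lower row lie strictly to the left of those of a higher row. The signs of the $i$-signature come exactly from the free boxes marked $\pl$ or $\mi$, which gives~\eqref{eq:signature}.
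\end{proof}

\begin{dfn}[{\cite{BM12}}]
A letter is \defn{extra} if it is not the minimum of its box. The word of a row lists its extra letters in decreasing order and then the minima of its boxes from left to right. The \defn{reading word} $w(T)$ concatenates the words of rows $\ell,\dotsc,2,1$. We set $w(0) = 0$.
\end{dfn}

\begin{prop}
\label{prop:commute}
Let $T \in \SV^n(\theta)$. Each of $f_i T$ and $e_i T$ is either $0$ or an element of $\SV^n(\theta)$ with the same number of letters as $T$ in every row. Moreover,
\[
w(f_i T) = f_i\, w(T) \qquad \text{and} \qquad w(e_i T) = e_i\, w(T).
\]
\end{prop}

\begin{proof}
\emph{The tableau.}
The last surviving $\pl$ in~\eqref{eq:signature}, if there is one, ends a block $\pl^{p_r}$. By~\eqref{eq:row}, the right neighbor of its box contains $i$ exactly when $d_r = 1$. So $f_i$ changes $\pl$ to $\mi$ if $d_r = 0$, and changes $\pl\both$ to $\both\mi$ if $d_r = 1$. Similarly, the first surviving $\mi$ begins a block $\mi^{q_r}$, and $e_i$ changes $\mi$ to $\pl$, or $\both\mi$ to $\pl\both$. In all cases the effect on~\eqref{eq:row}, in the selected row, is
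\begin{equation}
\label{eq:move}
f_i \colon (p_r,q_r) \mapsto (p_r-1,q_r+1),
\qquad
e_i \colon (p_r,q_r) \mapsto (p_r+1,q_r-1).
\end{equation}
The resulting filling $T'$ has the same active boxes as $T$, the same letters other than $i$ and $i+1$, and the same number of letters in each row. It is semistandard. Indeed, any other letter compares with $i$ as it does with $i+1$, the marks in each row are still in order, and no tied box has changed.

\emph{The $i$-subword.}
A letter can be extra only in the first box of a row that contains it. So the word of a row lists its $i$'s before its $(i+1)$'s, except that an extra $i+1$ precedes them all. If the row contains $i$ at all, then it has an extra $i+1$ exactly when it has a box marked $\both$. Hence row $r$ contributes
\begin{equation}
\label{eq:subword}
\mi^{d_r} \pl^{d_r} \quad \pl^{v_r} \quad \pl^{p_r} \mi^{q_r} \quad \mi^{v_{r-1}}
\end{equation}
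to the $i$-subword of $w(T)$. Cancel each $\mi^{d_r}\pl^{d_r}$, and then cancel the $\mi^{v_r}$ of row $r+1$ against the $\pl^{v_r}$ of row $r$. What remains is~\eqref{eq:signature}. Therefore $f_i$ kills $w(T)$ exactly when it kills $T$, and otherwise it acts on~\eqref{eq:subword} by the move~\eqref{eq:move}, in the same row as for $T$. The same holds for $e_i$. Since~\eqref{eq:subword} also applies to $T'$, the two sides of each asserted identity have the same $i$-subword.

\emph{The other letters.}
It remains to see that $w(T)$ and $w(T')$ become equal when $i$ and $i+1$ are identified. After this identification, corresponding boxes of $T$ and $T'$ have the same minimum, and corresponding rows have the same multiset of letters. So corresponding rows also have the same multiset of extra letters, and both words list it in weakly decreasing order.
\end{proof}

\begin{ex}
Take $i = 2$ and
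\[
\ytableausetup{boxsize=1.7em,centertableaux}
T = \ytableaushort{1{1,\!2}2{2,\!3}{3,\!4},{2,\!3}{3,\!4},4}\,,
\qquad
f_2 T = \ytableaushort{1{1,\!2}{2,\!3}3{3,\!4},{2,\!3}{3,\!4},4}\,.
\]
The second column is tied, and $f_2$ changes $(p_1,q_1)$ from $(1,1)$ to $(0,2)$. Although two boxes change, the reading word changes in only one letter:
\[
w(T) = 4 \cdot 43\,23 \cdot 432\,112\underline{2}3,
\qquad
w(f_2 T) = 4 \cdot 43\,23 \cdot 432\,112\underline{3}3.
\]
\end{ex}

We can now prove the decomposition theorem. For a partition shape it is~\cite[Thm.~3.9]{MPS21}.

\begin{thm}
\label{thm:main}
The operators of Definition~\ref{def:operators} make $\SV^n(\theta)$ a $U_q(\fsl_n)$-crystal. The connected component of a Yamanouchi tableau of weight $\mu$ is isomorphic to $B(\mu)$, and
\[
\SV^n(\theta) \cong \bigoplus_{\mu} B(\mu)^{\oplus M_\theta^\mu},
\]
where $M_\theta^\mu$ counts the Yamanouchi tableaux in $\SV^n(\theta)$ of weight $\mu$.
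\end{thm}

\begin{proof}
Divide $\SV^n(\theta)$ into classes according to the number of letters in each row. On a class, $w$ is injective. Indeed, we know where to cut $w(T)$ into the extra letters and the minima of each row, and an extra letter $x$ must lie in the last box of its row whose minimum is less than $x$.

By Proposition~\ref{prop:commute}, the operators preserve each class, and $w$ identifies the class, with its weights and operators, with a set of words closed under all $e_i$ and $f_i$. Such a set is a union of connected components. By Theorem~\ref{thm:words}, $\SV^n(\theta)$ is therefore a direct sum with one summand $B(\mu)$ for each highest weight tableau of weight $\mu$.

Finally, the $i$-subword of the column reading of $T$ is the $i$-signature of $T$ with some adjacent pairs $\mi\pl$ inserted. So $T$ is highest weight exactly when it is Yamanouchi.
\end{proof}

Taking characters gives the Schur expansion of~\cite[Cor.~3.11]{MPS21}.

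\begin{cor}
\label{cor:schur}
We have $\G_\theta = \sum_\mu \beta^{|\mu|-|\theta|} M_\theta^\mu\, s_\mu(x_1,\dotsc,x_n)$. \qed
\end{cor}

\section{Lowest weight elements and Lenart's formula}
\label{sec:lenart}

Now let the shape be a partition $\lambda$, with conjugate $\lambda'$. The multiplicities are easiest to count at the lowest weight elements.

\begin{lemma}
\label{lem:lowest}
A tableau $T \in \SV^n(\lambda)$ is lowest weight if and only if the letters of each column form an interval ending at $n$.
\end{lemma}

\begin{proof}
If every column is such an interval, then no signature contains a $\pl$. Otherwise, consider the first column that is not. For some $i < n$, it contains $i$ but not $i+1$. Every earlier column has minimum at most $i$, by the order of the top row, and so contains $i$. Thus no $\mi$ precedes this $\pl$ in the $i$-signature, and $f_i T \neq 0$.
\end{proof}

A \defn{flagged increasing tableau} of shape $\mu/\lambda$ is a filling by positive integers that strictly increases along rows and down columns, and whose entries in row $j$ are less than $j$. The next result is~\cite[Thm.~3.12]{MPS21}. Together with Corollary~\ref{cor:schur}, it gives Lenart's formula~\cite[Thm.~2.2]{Lenart00}. Our labeling of $\mu/\lambda$ is modeled on the recording tableau for uncrowding~\cite[Sec.~6]{Buch02}.

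\begin{thm}
For a partition $\mu$ with at most $n$ parts, the multiplicity $M_\lambda^\mu$ of $B(\mu)$ in $\SV^n(\lambda)$ is the number of flagged increasing tableaux of shape $\mu/\lambda$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, $M_\lambda^\mu$ counts the lowest weight tableaux of weight $(\mu_n,\dotsc,\mu_1)$. Column minima weakly increase from left to right. So by Lemma~\ref{lem:lowest}, these are the tableaux in which each column $c$ consists of the $\mu'_c$ largest letters. We may assume $\lambda \subseteq \mu$ and $\lambda_1 = \mu_1$, since otherwise both counts are zero.

Ignore the row condition for the moment. A filling $T$ with these columns is determined by the sizes of its boxes. Record them in a filling $G$ of $\mu/\lambda$, whose column $c$ weakly decreases downward and has $|T(r,c)| - 1$ entries equal to $r$. We obtain exactly once every $G$ with weakly decreasing columns and $1 \leq G(j,c) \leq \lambda'_c$.

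Put $\infty$ in the boxes of $\lambda$, and let $z(r,c)$ count the entries of column $c$ that are at least $r$. The boxes of $T$ in column $c$, from row $r$ down, hold $z(r,c) - r + 1$ letters. Hence
\[
\min T(r,c) = n + r - z(r,c), \qquad \max T(r,c) = n + r - z(r+1,c).
\]
The row condition on $T$ is therefore $z(r,c+1) \leq z(r+1,c)$ for all $c$ and all $1 \leq r \leq \lambda'_{c+1}$. This says precisely that the rows of $G$ strictly decrease on $\mu/\lambda$.

Finally, set $F(j,c) = j - G(j,c)$. The row and column conditions on $G$ say that $F$ strictly increases along rows and down columns. The bound $G(j,c) \geq 1$ says that $F(j,c) < j$. The bound $G(j,c) \leq \lambda'_c$ need only be checked for $j = \lambda'_c + 1$, where it says that the top entry of column $c$ of $F$ is positive. So $T \mapsto F$ is a bijection onto the flagged increasing tableaux of shape $\mu/\lambda$.
\end{proof}

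\end{document}
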